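# Minimal Surfaces of Least Total Curvature and Their Straight Lines

Claude

*Autonomous unpublished manuscript*

## Introduction

The goal of this paper is a converse to the existence theorem of Weber and Wolf [WW]. For every genus $p$ they constructed a complete minimal surface with one Enneper-type end and total curvature $-4\pi(p+1)$, the least possible in absolute value; Sato [S] obtained the same existence result independently. The construction starts from a restrictive ansatz. The underlying curve is hyperelliptic, its branch points are real, they are alternately zeros and poles of the Gauss map, and the surface has eight symmetries. Solutions correspond to *reflexive symmetric zigzags*, and we call them *zigzag surfaces*. We show, in every genus $p\ge2$, that this whole ansatz is forced once the end is a hyperelliptic Weierstrass point and the surface contains one straight line.

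Our method is a form of Alexandrov reflection [Al]. Schoen [Sch] showed that reflection can be applied to immersed minimal surfaces, and we follow his idea, although an Enneper end is not among the embedded ends that he treats. Instead of moving a plane, we consider the space of all chords of the surface in one horizontal direction, and on it the coordinate of the midpoint of the chord. An interior extremum of this function produces a plane of symmetry, however the surface intersects itself. On the upper half of the surface the function tends to zero at infinity, so it is controlled by a single horizontal section.

Throughout, *vertical* refers to the limit normal at the end. The maximum principle of §4 yields the following, with no assumption on the conformal structure.

**Main Theorem B.** *Let $M$ be a complete orientable minimal surface of finite total curvature whose only end is of Enneper type. If some horizontal section of $M$ lies in a finite union of straight lines, then $M$ has all eight symmetries of Enneper's surface.*

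In §5 we use the same principle to locate the branch points, and a residue identity to order them.

**Main Theorem A.** *Let $M$ be a complete orientable minimal surface in $\mathbf E^3$ of genus $p\ge2$ and total curvature $-4\pi(p+1)$. The following are equivalent.*

1. *$M$ is similar to a zigzag surface.*
2. *$M$ contains a straight line, and its compactification is hyperelliptic with the end at a Weierstrass point.*
3. *$M$ contains a straight line and has no vertical flux.*

Weber and Wolf show that their surfaces have at most eight self-isometries. In §6 we extend this bound to all surfaces of positive genus and least total curvature. In genus two and three we show that only zigzag surfaces attain it.

The closest earlier results concern low genus. The Chen–Gackstatter torus [CG] is the only example of genus one, by López [Lop] and Bloß [Blo]. López, Martín and Rodríguez [LMR] proved that the Chen–Gackstatter surface of genus two is the only example of that genus with eight symmetries. With their theorem, either of conditions 2 and 3 also characterizes that surface.

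One would most like to know that there is exactly one surface of least total curvature in each positive genus. We do not prove this. We have not removed the hypotheses in conditions 2 and 3, and we do not show that the reflexive zigzag of a given genus is unique.

## §2. Background and Notation

### 2.1. The Weierstrass representation

Let $X=(x_1,x_2,x_3):M\to\mathbf E^3$ be a complete conformal minimal immersion of a connected Riemann surface, with finite total curvature. We write
$$X=\operatorname{Re}\int\phi,\qquad \phi=\Big(\tfrac12(g^{-1}-g),\ \tfrac i2(g^{-1}+g),\ 1\Big)\,dh .$$
The unit normal is
$$N=(2\operatorname{Re}g,\ 2\operatorname{Im}g,\ |g|^2-1)/(|g|^2+1).$$
The zeros of $dh$ on $M$ are the zeros and poles of $g$, with the same orders. By Osserman's theorem [Oss], the data extend meromorphically to a compactification $\overline M$.

The periods of $\phi$ are $i$ times real vectors, the *fluxes*. Thus $M$ has *no vertical flux* exactly when $dh$ is exact. If $t=x_3+iy$ is a local primitive of $dh$, then away from the zeros of $dh$,
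$$\frac{\partial(x_1+ix_2)}{\partial x_3}=\tfrac12(|g|^{-2}-1)\,g,\qquad \frac{\partial(x_1+ix_2)}{\partial y}=-\tfrac i2(|g|^{-2}+1)\,g.\tag{2.1}$$

Suppose the genus is $p\ge1$ and the total curvature is $-4\pi(p+1)$. By the Jorge–Meeks formula [JM] there are either two embedded ends or one end of winding number three. Schoen's theorem [Sch] says that the first case occurs only for the catenoid. So $M=\overline M\setminus\{P\}$, and we rotate so that $g(P)=\infty$.

Then $g\,dh$ has a pole of order four at $P$. If $g$ has a pole of order $n$ there, then $dh$ has one of order $4-n$. Since $x_3$ is nonconstant and $dh$ has no residue, $n$ is $1$ or $2$. The end is *of Enneper type* when $n=1$.

The area density at infinity is three, and the surface is not a cone. The monotonicity formula therefore gives
$$\#X^{-1}(x)\le2\qquad\text{for all }x\in\mathbf E^3.\tag{2.2}$$

Geodesics of $M$ are real-analytic curves in space. In particular, a straight segment on $M$ extends to a complete geodesic which $X$ maps isometrically onto a line. We call such a geodesic a *line of $M$*.

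### 2.2. Zigzag surfaces

Let $0=t_0<t_1<\dots<t_p$ and $t_{-j}=-t_j$. Consider the data
$$g^2=W(t)=\prod_{j=-p}^{p}(t-t_j)^{(-1)^{p-j}},\qquad dh=dt.\tag{2.3}$$
By (2.1), their period conditions are
$$\int_{t_j}^{t_{j+1}}\big(|W|^{1/2}-|W|^{-1/2}\big)\,dt=0,\qquad -p\le j<p.\tag{2.4}$$
A *zigzag surface* is a surface with data (2.3) satisfying (2.4).

Up to similarity, these are the surfaces of [WW, §3 and §4.4]. Indeed, on the upper half-plane, $\Phi=\int_0^t g\,dt$ and $\Psi=\int_0^t g^{-1}dt$ are Schwarz–Christoffel maps onto domains bounded by symmetric zigzags. Condition (2.4) says that $\Phi(t_j)=\overline{\Psi(t_j)}$ for all $j$. In that case $\Phi$ and $\overline\Psi$ parametrize the two sides of one zigzag. The map $\Phi(t)\mapsto\overline{\Psi(-\bar t)}$ is then a conformal equivalence between the sides taking vertices to vertices, which is the definition of a reflexive zigzag.

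## §3. The End

In this section and the next, $M=\overline M\setminus\{P\}$ has a single end, of Enneper type.

**Lemma 3.1.** *After a similarity, $dh$ has a primitive $t$ near $P$ such that*
$$t=g^2+O(g^{-2}),\qquad x_3=\operatorname{Re}t,\qquad x_1+ix_2=\bar g-\tfrac13g^3+O(|g|^{-1}).\tag{3.1}$$

**Proof.** Near $P$ write $dh=(c_0+c_1g^{-1}+c_2g^{-2}+\cdots)\,g\,dg$. The forms $g^{-1}dh$, $dh$ and $g\,dh$ have no pole other than $P$, so their residues vanish. Hence $c_1=c_2=c_3=0$. A rotation about the vertical axis and a dilation make $c_0=2$. Now integrate, using
$$x_1+ix_2=\tfrac12\Big(\overline{\int g^{-1}dh}-\int g\,dh\Big),$$
and translate to remove the constants. ∎

We keep this normalization. Without its error terms, (3.1) is Enneper's surface. Put
$$L_\pm=\{x_3=0,\ x_1=\pm x_2\}.$$

**Lemma 3.2.** *Every line of $M$ is mapped onto $L_+$ or $L_-$. Along it, near $P$, the function $g^2$ is imaginary.*

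**Proof.** A line tends to $P$, where $x_3=o(|X|)$, so it is horizontal. Since $N$ is perpendicular to the line, $\arg g$ has a constant value $\beta$ on each of its tails. On a tail, $x_3=|g|^2\cos2\beta+o(1)$ is constant. Thus $\cos2\beta=0$ and $x_3=0$.

It follows that $g^3=-|g|^2\bar g$, so
$$x_1+ix_2=(1+|g|^2/3)\,\bar g+o(1).$$
The line is therefore asymptotic to $L_+$ or $L_-$, and hence equal to it. ∎

Let $M^+=\{x_3\ge0\}\subset M$ and $\pi=(x_2,x_3)$. A *chord* is a pair $(a,b)$ of distinct points of $M^+$ with $\pi(a)=\pi(b)$; we allow $X(a)=X(b)$. Let $\mathcal C$ be the closure of the set of chords in $M^+\times M^+$. Define the *midpoint function* on $\mathcal C$ by
$$m(a,b)=\tfrac12\big(x_1(a)+x_1(b)\big).$$

**Lemma 3.3.** *There are chords with $x_3>0$, and $m\to0$ along every divergent sequence in $\mathcal C$.*

**Proof.** Outside a compact set, $M^+$ consists of two sheets $U^\pm$ over $\{\operatorname{Re}t\ge0,\ |t|>R\}$. On them $g=\pm\sqrt t\,(1+O(t^{-2}))$, with the principal square root. Hence on $U^\pm$,
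$$x_1+ix_2=\pm E(t)+O(|t|^{-1/2}),\qquad E=E_1+iE_2=\overline{\sqrt t}-\tfrac13t^{3/2}.\tag{3.2}$$

Apply (2.1) to $E$, whose Gauss map $\sqrt t$ has argument in $[-\pi/4,\pi/4]$. We get $-\partial_yE_2\ge1/\sqrt2$ and $|\partial_yE_1|\le-\partial_yE_2$. So whenever $\operatorname{Re}t=\operatorname{Re}t'\ge0$,
$$|t-t'|\le\sqrt2\,|E_2(t)-E_2(t')|,\qquad |E_1(t)-E_1(t')|\le|E_2(t)-E_2(t')|.\tag{3.3}$$
Also $E(\bar t)=\overline{E(t)}$, and therefore $|\operatorname{Im}t|\le\sqrt2\,|E_2(t)|$. Thus $\pi$ is proper on $M^+$. For $c>R$, the function $x_2$ takes every real value on each of $U^\pm\cap\{x_3=c\}$. This gives chords with $x_3>0$.

For the limit it suffices to consider a divergent sequence of chords $(a,b)$. By properness both endpoints tend to $P$. Let $t,t'$ be their coordinates.

If the endpoints lie on the same sheet, (3.2) and (3.3) give $|t-t'|\to0$. The vertical segment from $t$ to $t'$ then eventually lies in that sheet. But $x_2$ is strictly monotone on this segment by (2.1), so $a=b$, a contradiction.

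Hence the endpoints eventually lie on opposite sheets, say $a\in U^+$ and $b\in U^-$. Then $E_2(t)=E_2(\bar t')+o(1)$, and by (3.3),
$$2m(a,b)=E_1(t)-E_1(\bar t')+o(1)\longrightarrow0.\qquad∎$$

## §4. The Midpoint Function on the Space of Chords

### 4.1. Interior extrema

**Lemma 4.1.** *Suppose $m$ attains its maximum or minimum $\mu$ at $(a,b)\in\mathcal C$, where $x_3(a)>0$. Let $\sigma$ be the reflection in the plane $\{x_1=\mu\}$. Then there is an isometry $s$ from a neighborhood of $a$ onto a neighborhood of $b$ such that*
$$s(a)=b,\qquad X\circ s=\sigma\circ X,\qquad (a',s(a'))\in\mathcal C\ \text{ for all }a'\text{ near }a.$$
*If $a=b$, then $s$ reverses orientation.*

**Proof.** We treat a maximum; for a minimum, reverse the sign of $\epsilon$ below.

First suppose $a\ne b$. Choose disjoint disks $D_a,D_b\subset\{x_3>0\}$ about these points, on each of which $X$ is an embedding. The surfaces $X(D_a)$ and $\sigma X(D_b)$ both pass through $X(a)$. For $\epsilon>0$, however, $X(D_a)$ misses $\sigma X(D_b)+(\epsilon,0,0)$, because a common point would give a chord with $m=\mu+\epsilon/2$.

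A transverse intersection survives small translations, so the two surfaces are tangent at $X(a)$. Write them as graphs over a small disk in the common tangent plane. A change of sign in the difference of the graphs would also survive small translations. So the difference has a weak sign, and it vanishes at an interior point. By the strong maximum principle the graphs coincide, and this defines $s$.

Now suppose $a=b$. Then $\pi$ is not injective on any neighborhood of $a$, so the $x_1$-direction is tangent at $a$. Take orthonormal coordinates $(\xi,\eta,\zeta)$ centered at $X(a)$, with $\xi=x_1-\mu$, in which the surface is a graph $\zeta=f(\xi,\eta)$ with $\nabla f(0)=0$. On a small half-disk $D=\{\xi>0,\ \xi^2+\eta^2<r^2\}$ put
$$d_\epsilon(\xi,\eta)=f(\epsilon+\xi,\eta)-f(\epsilon-\xi,\eta).$$
A zero of $d_\epsilon$ in $D$ gives a chord with $m=\mu+\epsilon$. So there is no zero for small $\epsilon>0$, and consequently $d_0$ has a weak sign on $D$.

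The function $d_0$ is a difference of solutions of the minimal surface equation. It therefore solves a linear elliptic equation without zeroth-order term. It vanishes together with its gradient at the boundary point $0$. The strong maximum principle and Hopf's boundary lemma give $d_0\equiv0$, and we take $s(\xi,\eta)=(-\xi,\eta)$. ∎

### 4.2. The boundary section

For the rest of §4 we assume the hypothesis of Main Theorem B: a level set $\Lambda$ of $x_3$ is mapped into a finite union of lines.

**Lemma 4.2.** *The set $\Lambda$ is $\{x_3=0\}$ and consists of two lines of $M$, one over each of $L_\pm$. It contains at most one zero of $dh$. Moreover, $m=0$ on $\mathcal C\cap\{x_3=0\}$.*

**Proof.** As a level set of a nonconstant harmonic function, $\Lambda$ is a union of analytic arcs. Each arc is straight, so $\Lambda$ is a union of lines of $M$. By Lemma 3.2 its level is zero.

By (3.1), exactly four branches of $\Lambda$ tend to $P$, and they follow the four half-lines of $L_+\cup L_-$. Every line of $M$ in $\Lambda$ uses two of these branches, and distinct geodesics cannot share a branch. This proves the first assertion. The zeros of $dh$ on $\Lambda$ are its singular points, and the two lines can meet only once, over the origin.

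Let $(a,b)\in\mathcal C$ lie at level zero. If $x_2(a)=0$, both points map to the origin and $m=0$. Otherwise $N(a)$ is not vertical and is perpendicular to $L_+$ or $L_-$, so $N_1(a)\ne0$. Then $\pi$ is injective near $a$, and hence $a\neq b$. Each nonzero point of $L_+\cup L_-$ has only one preimage, so $X(a)\ne X(b)$. It follows that $x_1(a)=-x_1(b)$. ∎

### 4.3. The maximum principle

**Proposition 4.3.** *The function $m$ vanishes identically on $\mathcal C$.*

**Proof.** Suppose $m$ is positive somewhere. By Lemma 3.3 it attains a positive maximum $\mu$, and the set $\{m=\mu\}$ is compact. Choose $(a,b)$ in this set with $x_3(a)$ least. By Lemma 4.2, $x_3(a)>0$.

Lemma 4.1 shows that every $a'$ near $a$ belongs to a pair in $\{m=\mu\}$. So $a$ is a local minimum of the nonconstant harmonic function $x_3$, which is impossible. Negative values are excluded in the same way. ∎

**Proof of Main Theorem B.** Take a chord with $x_3>0$. By Proposition 4.3, Lemma 4.1 applies to it with $\mu=0$. So $X(M)$ shares an open piece with its mirror image in $\{x_1=0\}$. Both surfaces are complete, and their geodesics issuing from a point of this piece are real-analytic curves with the same germs. Hence the surfaces coincide.

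By Schwarz reflection, the half-turns about $L_\pm$ also preserve $X(M)$. Together with the mirror, they generate the eight symmetries of Enneper's surface. ∎

## §5. From Minimal Surfaces to Zigzags

In this section $M$ has genus $p\ge2$ and total curvature $-4\pi(p+1)$.

### 5.1. Flux and the hyperelliptic involution

**Proposition 5.1.** *The form $dh$ is exact if and only if $\overline M$ is hyperelliptic and $P$ is a Weierstrass point. In this case the end is of Enneper type.*

**Proof.** A primitive of $dh$ has a single pole, of order $3-n$. Since $\overline M$ is not a sphere, exactness forces $n=1$, and the primitive is a function of degree two branched at $P$.

Conversely, let $z$ be a function of degree two with a double pole at $P$, and let $\iota$ be the hyperelliptic involution. Split $\phi=\phi^++\phi^-$ into its even and odd parts under $\iota$. The even part descends to the sphere, so it is a vector polynomial in $z$ times $dz$. The form $z^kdz$ has a pole of order $2k+3$ at $P$, while $\phi$ has one of order four. Thus $\phi^+=v\,dz$ with $v\in\mathbf C^3$.

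If $v=0$, then $X+X\circ\iota$ is constant. The $2p+1$ fixed points of $\iota$ in $M$ then have the same image, contrary to (2.2). So $v\ne0$.

The odd part of the identity $\phi\cdot\phi=0$ gives $v\cdot\phi^-=0$. Hence $v\cdot\phi=(v\cdot v)\,dz$ is exact. Since fluxes are real, they are perpendicular to both $\operatorname{Re}v$ and $\operatorname{Im}v$. So $e\cdot\phi$ is exact for some real vector $e\ne0$.

If $e$ were not vertical, a primitive of $e\cdot\phi$ would have a single pole, at $P$, of order exactly three. But three is a gap at a hyperelliptic Weierstrass point when $p\ge2$. Thus $e$ is vertical and $dh$ is exact. ∎

### 5.2. The branch points are real

Assume now condition 3 of Main Theorem A, and normalize as in Lemma 3.1. Then $t$ is a global function of degree two. Its $2p+1$ branch points in $M$ are the zeros and poles of $g$, and these are all simple. Comparing divisors gives
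$$g^2=W(t),\qquad W(t)=t+O(1/t)\quad(t\to\infty).\tag{5.1}$$
Here $W$ is rational, with $p+1$ simple zeros and $p$ simple finite poles. So far these are only known to be complex numbers.

By Lemma 3.2, $W$ is imaginary on an interval of the imaginary axis. Therefore
$$W(-\bar t)=-\overline{W(t)}.\tag{5.2}$$
So $\arg g$ is piecewise constant over the whole imaginary axis. By (2.1), the section $\{x_3=0\}$ lies in a finite union of lines, and the results of §4 apply.

**Lemma 5.2.** *The function $W$ is real and odd, and all its zeros and poles are real. In the half-plane $\operatorname{Re}t>0$ it takes negative values only on the real axis.*

**Proof.** Suppose $\operatorname{Re}t_*>0$ and $W(t_*)\in(-\infty,0)$, and let $a\in M$ lie over $t_*$. Then $N_1(a)=0$, so the Jacobian of the harmonic map $\pi$ vanishes at $a$. Lewy's theorem [Lew] states that a locally injective planar harmonic map has nonvanishing Jacobian. Hence $(a,a)\in\mathcal C$.

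Proposition 4.3 and Lemma 4.1 now give an anticonformal local isometry $s$ that fixes $a$ and is induced by the reflection $\sigma$ in $\{x_1=0\}$. Since $s$ preserves $\operatorname{Re}t$, we have $t\circ s=\bar t+2i\operatorname{Im}t_*$. Also $N\circ s=\pm\sigma N$, and evaluation at $a$ shows that the sign is positive. Thus $g\circ s=-\bar g$, and
$$W(\bar t+2i\operatorname{Im}t_*)=\overline{W(t)}$$
identically. Letting $t\to\infty$ in (5.1) gives $\operatorname{Im}t_*=0$, and then the identity says that $W$ is real.

Every zero or pole of $W$ is a limit of points where $W$ is negative. So those in the right half-plane are real, and by (5.2) so are those in the left half-plane. By Lemma 4.2 at most one lies on the imaginary axis. Hence the right half-plane does contain some of them, and $W$ is real. By (5.2) it is odd, so the remaining zero or pole is at $0$. ∎

### 5.3. Zeros and poles alternate

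Label the finite zeros and poles $t_{-p}<\dots<t_p$, so that $t_{-j}=-t_j$, and put $I_j=(t_j,t_{j+1})$. The preimage of $\overline{I_j}$ is a closed curve on $M$. Since $X$ is single-valued, (2.1) shows that (2.4) holds for our $W$.

We use an identity from [BBFK, Lemma 3.3], and include its short proof.

**Lemma 5.3.** *Let $a_1<b_1<\dots<a_r<b_r$, and put $q(t)=\prod_k\frac{t-a_k}{t-b_k}$ and $J=\bigcup_k[a_k,b_k]$. Then*
$$\int_J\big(|q|^{1/2}-|q|^{-1/2}\big)\,dt=0.$$

**Proof.** The branch of $\sqrt q$ that tends to $1$ at infinity is single-valued off $J$. It satisfies $\sqrt q+1/\sqrt q=2+O(t^{-2})$, so the integral of this sum around $J$ vanishes. The boundary value of the sum is $-i(|q|^{1/2}-|q|^{-1/2})$ on the upper side of every interval, and the opposite on the lower side. ∎

**Lemma 5.4.** *The zeros and poles of $W$ alternate.*

**Proof.** Call $I_j$ *exceptional* if its endpoints are both zeros or both poles. By oddness it suffices to show that no $I_j$ with $j\ge0$ is exceptional.

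Suppose $j\ge0$ and $W<0$ on $I_j$. A critical point of $W$ in $I_j$ would produce nearby nonreal points with $W<0$, contrary to Lemma 5.2. So $W$ is monotone on $I_j$, and $I_j$ is not exceptional.

The sign of $W$ changes at every $t_j$, so $W>0$ on exactly $p$ of the $2p$ intervals. On each of these, $W-1$ changes sign by (2.4), and it does so at least twice if the interval is exceptional. As $W$ has degree $p+1$, at most one of these intervals is exceptional.

Suppose then that $I_j$ is the unique exceptional interval with $j\ge0$. Since $W>0$ on $I_j$ and on $(t_p,\infty)$, the number $p-j=2r$ is even. The points $t_{j+1},\dots,t_p$ alternate, so they include equally many zeros and poles. The same holds for their negatives. The alternating block $t_{-j},\dots,t_j$ must therefore contain one more zero than it has poles. So $t_{\pm j}$ are zeros, and so is $t_{j+1}$.

Write $t_{j+1},\dots,t_p$ as $a_1<b_1<\dots<a_r<b_r$, and factor $W=W_0\,q$ with $q$ as in Lemma 5.3. The function $W_0$ is the product of $t+t_j$ and of factors $(t-\alpha)/(t-\beta)$ with $\beta<\alpha\le t_j$. Hence $W_0$ is positive and increasing on $(t_j,\infty)$.

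On $I_j$ we have $0<q<1$, and $W$ takes the value $1$. So $W_0>1$ at some point of $I_j$, and therefore on all of $J$. Then
$$\int_J\big(|W|^{1/2}-|W|^{-1/2}\big)\,dt>\int_J\big(|q|^{1/2}-|q|^{-1/2}\big)\,dt=0,$$
contradicting (2.4). ∎

**Proof of Main Theorem A.** Conditions 2 and 3 are equivalent by Proposition 5.1.

Assume condition 3. By (5.1) and Lemmas 5.2 and 5.4, the data have the form (2.3), and they satisfy (2.4). So $M$ is similar to a zigzag surface.

Conversely, for the data (2.3) the form $dh$ is exact and $W$ is imaginary on the imaginary axis. By (2.1), the surface contains a line. ∎

## §6. Surfaces with Eight Isometries

**Theorem C.** *A complete orientable minimal surface of genus $p\ge1$ and total curvature $-4\pi(p+1)$ has at most eight self-isometries. If it has eight and $p\in\{2,3\}$, then it is similar to a zigzag surface.*

**Proof.** Some flux is nonzero, since otherwise $\int g^{-1}dh$ would be a nonconstant meromorphic function of degree at most one.

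Let $\tau$ be a self-isometry. By Schwarz's theorem, isometric minimal immersions are associate up to a Euclidean isometry. So on the universal cover,
$$X\circ\tau=A\circ\operatorname{Re}\Big(e^{i\theta}\int\phi\Big)$$
for some isometry $A$ and some angle $\theta$. The left side is single-valued on $M$, which forces $\sin\theta=0$. Hence $\tau$ is induced by an isometry of space. This isometry preserves the limit normal up to sign, so $x_3\circ\tau=\pm x_3+\text{const}$.

The self-isometries extend to conformal or anticonformal automorphisms of $\overline M$ fixing $P$. Since $p\ge1$, they form a finite group, which acts faithfully and orthogonally on $T_P\overline M$. In a local coordinate $z$ at $P$, the leading term of $x_3$ is $\operatorname{Re}(cz^{n-3})$. Exactly $4(3-n)$ orthogonal maps preserve this term up to sign, which proves the bound.

Suppose there are eight self-isometries. Then $n=1$, and in the normalization (3.1) they act by $g\mapsto i^kg$ and $g\mapsto i^k\bar g$. An affine function that tends to zero along the end is zero. So the corresponding isometries of space are those of Enneper's surface. In particular, $g\mapsto i\bar g$ is induced by a half-turn about a horizontal line. It fixes a curve tending to $P$, so $M$ contains that line.

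The automorphism $\tau$ with $g\circ\tau=ig$ is induced by a rotary reflection whose only fixed point is the origin. Let $a$ be the number of fixed points of $\tau$ on $\overline M$. By (2.2), $1\le a\le3$. Let $2b$ be the number of further fixed points of $\tau^2$, and let $\gamma$ be the genus of $\overline M/\langle\tau\rangle$. The Riemann–Hurwitz formula reads
$$2p-2=4(2\gamma-2)+3a+2b.$$
By parity $a=2$, and so $p=4\gamma+b$. If $p\le3$, then $\gamma=0$ and $\tau^2$ has $2p+2$ fixed points. It is therefore the hyperelliptic involution, and it fixes $P$. For $p\in\{2,3\}$, Main Theorem A now applies. ∎

**Remark.** The restriction to $M^+$ in §3 is essential. Far down on Enneper's surface, lines in the $x_1$-direction can meet the surface four times, and the midpoint function is unbounded. The straight section is what separates these chords from the ones we use, and we have no substitute for it on a general surface.

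## References

[Al] A. D. Alexandrov, *A characteristic property of spheres*, Ann. Mat. Pura Appl. 58 (1962), 303–315.

[BBFK] R. Bardhan, I. Biswas, S. Fujimori and P. Kumar, *On the existence of two-ended minimal surfaces with least total curvature*, arXiv:2612.46253.

[Blo] D. Bloß, *Elliptische Funktionen und vollständige Minimalflächen*, Ph.D. thesis, Freie Universität Berlin, 1989.

[CG] C. C. Chen and F. Gackstatter, *Elliptische und hyperelliptische Funktionen und vollständige Minimalflächen vom Enneperschen Typ*, Math. Ann. 259 (1982), 359–369.

[JM] L. Jorge and W. H. Meeks III, *The topology of complete minimal surfaces of finite total Gaussian curvature*, Topology 22 (1983), 203–221.

[Lew] H. Lewy, *On the non-vanishing of the Jacobian in certain one-to-one mappings*, Bull. Amer. Math. Soc. 42 (1936), 689–692.

[Lop] F. J. López, *The classification of complete minimal surfaces with total curvature greater than $-12\pi$*, Trans. Amer. Math. Soc. 334 (1992), 49–74.

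[LMR] F. J. López, F. Martín and D. Rodríguez, *Complete minimal surfaces derived from Chen–Gackstatter genus two example*, Pacific J. Math. 184 (1998), 311–332.

[Oss] R. Osserman, *A Survey of Minimal Surfaces*, 2nd ed., Dover, New York, 1986.

[S] K. Sato, *Construction of higher genus minimal surfaces with one end and finite total curvature*, Tôhoku Math. J. 48 (1996), 229–246.

[Sch] R. Schoen, *Uniqueness, symmetry, and embeddedness of minimal surfaces*, J. Differential Geom. 18 (1983), 791–809.

[WW] M. Weber and M. Wolf, *Minimal surfaces of least total curvature and moduli spaces of plane polygonal arcs*, Geom. Funct. Anal. 8 (1998), 1129–1170; arXiv:math/9805117.
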